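\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,latexsym}
\newcommand{\pfbox}{\hfill\mbox{$\Box$}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Consensus Control without Communication\\ or Knowledge of the Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a multi-agent system (MAS) of linear agents over an unknown
digraph. Each agent measures one weighted sum of relative outputs, and
no messages are exchanged. Protocols that work over every connected
digraph have so far needed hypotheses such as minimum phase and relative
degree one. It is shown that stabilizability and detectability are
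enough. The starting point is the positive real argument of Alvergue,
Pandey, Gu and Chen. Applied at one complex frequency at a time, it
proves that the consensus error has no unstable decentralized fixed
mode. A switching rule is then given by which isolated stations
stabilize any linear plant free of such modes, with no model and no
common clock. The two results yield a single protocol for exponential
output consensus of heterogeneous agents that contain the dynamics of a
root agent. It needs only distinct private labels. For identical agents
with a known model the labels are removed, the controller has fixed
dimension, and stabilizability and detectability are shown to be
necessary and sufficient. An example with unstable non-minimum phase
agents is worked out.
\end{abstract}

\section{Introduction}

\noindent The consensus protocols for single integrators \cite{om,rb}
have two attractive features. One law serves every connected graph, and
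it is implemented with relative measurements alone. For agents with
general linear dynamics at least one of these features is usually given
up. The observer-based protocols in \cite{ldch,ss} transmit controller
states between neighbors. The designs in \cite{gss,ssb} transmit
nothing, but their gains depend on spectral bounds for the graph.
Moreover \cite{ssb} excludes poles in the open right half plane, and
\cite{gss} assumes minimum phase agents.

Protocols that use no knowledge of the graph are called fully
distributed or scale-free. Adaptive coupling gains provide them for all
stabilizable agents when relative states are measured \cite{lwdr}, and
for all stabilizable and detectable agents when observer states are
exchanged \cite{lldc}. Much less is known in the non-collaborative case,
where relative outputs are the only information. A linear time-invariant
(LTI) protocol can then exist only for a narrow class of agents. With
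one input and one output, an agent that is not asymptotically stable
must be neutrally stable, weakly minimum phase, and of relative degree
one \cite{lss}. Adaptation removes the restriction on the poles, but the
other two have persisted. They enter \cite{lwhd} through an unknown
input observer, and the non-collaborative protocol in the recent work
\cite{ssn}, which also treats bounded disturbances, still assumes
minimum phase and relative degree one. To our knowledge it has remained
open whether every stabilizable and detectable agent admits a scale-free
non-collaborative protocol.

This paper answers the question in the affirmative. The first ingredient
is due to Alvergue, Pandey, Gu and Chen \cite{apgc}, who study
heterogeneous agents that exchange estimates and use graph-dependent
gains. They scale the grounded Laplacian by a diagonal matrix to the
form $I+Z$ with $Z+Z'>0$, and observe that strictly positive real (SPR)
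local loops cannot be destabilized by $Z$. For an unstable non-minimum
phase agent no output feedback makes the local loop SPR. It will be
shown, however, that the loop can be made positive at any one point of
the closed right half plane. The argument of \cite{apgc} then rules out
that point as a fixed mode, so that suitable local controllers exist by
the theorem of Wang and Davison \cite{wd}. Fixed modes were used earlier
for networks of double integrators in \cite{rsh}.

These controllers depend on the whole network, and the agents have to
find them without talking to each other. For a single station this is
achieved by the search of M{\aa}rtensson \cite{mar}; see also \cite{md}.
From that work we take the enumeration of controllers and the estimate
of the state by the input and output energy. The decentralized switching
schemes known to us \cite{ad1,ad2} start from a given family of models,
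and rely on coordination among the stations or on a hierarchical plant.
We show that common energy thresholds make coordination unnecessary.
This gives a decentralized version of M{\aa}rtensson's theorem, valid
for every plant without unstable fixed modes, and with it a consensus
protocol that depends on neither the graph nor the agents' dynamics. A
second protocol treats identical agents that have no labels. Our results
concern solvability over a fixed graph. The search may cause very large
transients, and persistent disturbances are not covered.

The transpose and conjugate transpose of $M$ are written $M'$ and $M^*$,
and $\otimes$ is the Kronecker product. The vector of ones is
${\bf 1}$, and $\|\cdot\|$ is the Euclidean or induced norm. Square
integrable signals on $[0,\infty)$ form the space $L_2$, with norm
$\|\cdot\|_2$. A complex number $s$ is called unstable if
${\rm Re}\{s\}\geq 0$. A signal written without its agent index is the
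stacked vector of the indexed signals.

\section{Preliminaries}

We fix the graph terminology, state the problem, and prove the two
positivity properties on which the solution rests.

\subsection{Graphs and the Grounded Laplacian}

A weighted digraph on the nodes $1,\ldots,N$, $N\geq 2$, is given by
constants $a_{ij}\geq 0$ with $a_{ii}=0$. It has an edge from $i$ to $j$
when $a_{ij}>0$. Its Laplacian $\cL=[\,l_{ij}\,]$ has entries
$l_{ii}=\sum_j a_{ij}$ and $l_{ij}=-a_{ij}$ for $j\neq i$. A node $r$ is
a {\it root} if there is a path to it from every other node. The digraph
is {\it connected} if it has a root. This is the usual spanning tree
condition, and it implies that the kernel of $\cL$ is spanned by
${\bf 1}$ \cite{rb}. Deleting row and column $r$ from $\cL$ gives the
grounded Laplacian $M$.

\subsection{Problem Formulation}

Agent $i$ and its measurement are described by
\begin{align}\label{agent}
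    \dot{x}_i=A_ix_i+B_iu_i,\qquad y_i=C_ix_i,\qquad
    z_i=\sum_{j=1}^N a_{ij}(y_i-y_j),
\end{align}
with $x_i\in\R^{n_i}$, $u_i\in\R^{m_i}$ and $y_i\in\R^p$. By a
{\it protocol} we mean a causal deterministic rule that generates $u_i$
from $z_i$ and the initial state of the controller. The agent has no
access to $y_i$, to the separate terms of $z_i$, or to any signal of
another controller. The rule may not depend on $N$ or on the weights.
The objective is output consensus,
\begin{align}\label{oc}
    y_i(t)-y_j(t)\rightarrow 0\quad\mbox{as } t\rightarrow\infty
    \quad\mbox{for all } i,j,
\end{align}
from all initial states. For identical agents we ask for state
consensus, $x_i(t)-x_j(t)\rightarrow 0$.

\vspace{2mm}

\noindent{\bf Assumption (a):} The digraph has a root $r$ such that, for
every $i\neq r$, the realization $(A_i,B_i,C_i)$ is stabilizable and
detectable, and
\begin{align}\label{imp}
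    A_i\Pi_i=\Pi_iA_r,\qquad C_i\Pi_i=C_r
\end{align}
hold for some matrix $\Pi_i$.

\vspace{2mm}

For identical agents (\ref{imp}) holds with $\Pi_i=I$. In general it
says that each agent contains a model of agent $r$, which can be
arranged by precompensation as in Remark \ref{reg}. A reference
generator is included by taking $B_r=0$. The agents need not know $r$ or
$\Pi_i$. In terms of the errors $e_i=x_i-\Pi_ix_r$, $i\neq r$, we have
$y_i-y_r=C_ie_i$. Since $\cL{\bf 1}=0$,
\begin{align}\label{err}
    \dot{e}_i=A_ie_i+B_iu_i-\Pi_iB_ru_r\quad(i\neq r),\qquad
    z_i=\sum_{j\neq r}l_{ij}C_je_j\quad(1\leq i\leq N).
\end{align}
Consensus is thus reduced to driving the state of (\ref{err}) to zero
with each $u_i$ computed from $z_i$.

\subsection{Two Positivity Lemmas}

The first lemma concerns the graph. It is a classical property of
$M$-matrices \cite{bp}, and corresponds to Lemma 1 and Remark 1 in
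\cite{apgc}.

\begin{lemma}\label{le1}
If $r$ is a root, then $DM+M'D>2I$ for some diagonal matrix $D>0$.
\end{lemma}

Proof: Write $M=\Delta(I-W)$, where $\Delta>0$ is the diagonal part of
$M$. The matrix $W$ is substochastic. Since $r$ is a root, every node
leads to a row of $W$ with sum less than one, and so the spectral radius
of $W$ is less than one. Hence $M^{-1}=\sum_{k\geq0}W^k\Delta^{-1}$ is
nonnegative with positive diagonal, and the vectors
$\alpha=M^{-1}{\bf 1}$ and $\beta=(M')^{-1}{\bf 1}$ are positive. Take
$D={\rm diag}(\beta_i/\alpha_i)$. The symmetric matrix $S=DM+M'D$ has
nonpositive off-diagonal entries, and $S\alpha=D{\bf 1}+{\bf 1}$ is
positive. Thus ${\rm diag}(\alpha)S\,{\rm diag}(\alpha)$ is strictly
diagonally dominant with positive diagonal, which gives $S>0$. It
remains to multiply $D$ by a large constant. \pfbox

\vspace{2mm}

The second lemma concerns one agent. It takes the place of the SPR
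property, and imposes no condition on the zeros or the relative degree.

\begin{lemma}\label{le2}
Let $(A,B,C)$ be stabilizable and detectable, and let $s$ be unstable.
There is a complex matrix $K$ such that $sI-A+BKC$ is nonsingular and
\[
    T=C(sI-A+BKC)^{-1}BK
\]
is Hermitian and positive semidefinite.
\end{lemma}

Proof: If $sI-A$ is nonsingular, take $K=0$. Otherwise let $\nu$ be the
dimension of its kernel. By detectability $C$ is injective on this
kernel, which therefore has a basis matrix $V$ such that $U=CV$
satisfies $U^*U=I_\nu$. By stabilizability there is a matrix $Q$ with
$\nu$ columns such that the columns of $BQ$ form a basis of a complement
to the range of $sI-A$. Put $K=QU^*$. For $v\in\mathbb{C}^\nu$ the
equation $(sI-A+BKC)x=BQv$ reads
\[
    (sI-A)x=BQ(v-U^*Cx).
\]
The two sides lie in complementary subspaces. So the equation holds if
and only if $(sI-A)x=0$ and $U^*Cx=v$, that is, $x=Vv$. Taking $v=0$
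proves nonsingularity. Moreover $(sI-A+BKC)^{-1}BQ=V$, and thus
$T=CVU^*=UU^*$. \pfbox

\section{Decentralized Stabilization}

This section shows that local stabilizing controllers for (\ref{err})
exist, and then how to stabilize without knowing them. Both steps
concern a plant with $N$ control stations,
\begin{align}\label{plant}
    \dot{x}=\bA x+\sum_{i=1}^N\bB_iu_i,\qquad z_i=\bC_ix+w_i,
\end{align}
where $w\in L_2$ is a measurement error. Let $\bB$ and $\bC$ be the
collective input and output matrices. A number $s$ is a
{\it fixed mode} of (\ref{plant}) if
\begin{align}\label{fm}
    \det\Big(sI-\bA+\sum_{i=1}^N\bB_iK_i\bC_i\Big)=0
\end{align}
for all real matrices $K_1,\ldots,K_N$. The determinant is a polynomial
in the entries of the $K_i$, so that (\ref{fm}) then holds for all
complex $K_i$ too. Every unobservable mode of $(\bC,\bA)$ is a fixed
mode. The theorem of Wang and Davison \cite{wd} states that there are
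proper finite-dimensional LTI controllers from $z_i$ to $u_i$,
$1\leq i\leq N$, which make the closed-loop state matrix Hurwitz, if and
only if no fixed mode is unstable.

\begin{theorem}\label{th1}
Under {\rm Assumption (a)} the error system $(\ref{err})$ has no
unstable fixed mode.
\end{theorem}

Proof: Fix an unstable $s$. Take $D={\rm diag}(d_i)_{i\neq r}$ from
Lemma \ref{le1}, and $K_i,T_i$ from Lemma \ref{le2} for each agent
$i\neq r$. Let $A,B,C,K,T$ be the block diagonal matrices with blocks
$A_i,B_i,C_i,K_i,T_i$, $i\neq r$. Use the gain $d_iK_i$ at station
$i\neq r$ and the gain zero at station $r$. With
$Z=(DM-I)\otimes I_p$, the determinant in (\ref{fm}) becomes
\[
    \det\left[sI-A+BK(I+Z)C\right]=\det(sI-A+BKC)\,\det(I+TZ).
\]
The first factor is nonzero by Lemma \ref{le2}. If $(I+TZ)y=0$, then
\[
    \tfrac12\,y^*(Z+Z')y={\rm Re}\{(Zy)^*y\}=-(Zy)^*T(Zy)\leq 0.
\]
Since $Z+Z'>0$, this forces $y=0$. Hence the second factor is nonzero as
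well, and $s$ is not a fixed mode. \pfbox

\vspace{2mm}

We turn to the switching rule. A {\it linear controller} for station $i$
has the form
\begin{align}\label{ctr}
    \dot{\xi}_i=F(\theta_i)\xi_i+G(\theta_i)z_i,\qquad
    u_i=H(\theta_i)\xi_i+J(\theta_i)z_i,
\end{align}
where $\theta_i=t+\phi_i$ is a local timer with an arbitrary offset
$\phi_i$. The coefficients are bounded, piecewise continuous and
periodic. The controller may also reset $\xi_i$ to zero whenever
$\theta_i$ is a multiple of its period. LTI controllers are a special
case and need no timer. A tuple of $N$ linear controllers is
{\it stabilizing}, for the given offsets, if the transition matrix of
its closed loop with (\ref{plant}) is bounded in norm by
$ce^{-\lambda(t-t')}$ for all $t\geq t'\geq0$ and some $c,\lambda>0$.

Station $i$ holds a list $\cK_i^1,\cK_i^2,\ldots$ of linear controllers,
whose orders may differ. It records its own energy through
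\begin{align}\label{mu}
    \dot{\mu}_i=\|z_i\|^2+\|u_i\|^2+\|\xi_i\|^2,\qquad\mu_i(0)\geq0,
\end{align}
and selects its controller by the rule
\begin{align}\label{rule}
    \mbox{use } \cK_i^1 \mbox{ while } \mu_i<2,\qquad
    \mbox{use } \cK_i^k \mbox{ while } k!\leq\mu_i<(k+1)!,\quad k\geq2.
\end{align}
At each switch the new controller starts from the zero state. The values
$\mu_i(0)$ and $\xi_i(0)$ are arbitrary.

\begin{theorem}\label{th2}
Suppose that $(\bC,\bA)$ is detectable, and that some stabilizing tuple
$\cK^\star$ is equal to $(\cK_1^k,\ldots,\cK_N^k)$ for infinitely many
$k$. Then for all initial states and all $w\in L_2$ the solution of
$(\ref{plant})$ and $(\ref{ctr})$--$(\ref{rule})$ exists on
$[0,\infty)$, only finitely many switches occur, $u,z\in L_2$, and
$x(t)\rightarrow0$. If $w=0$ and the listed controllers are {\rm LTI},
then $x$, $\xi$ and $u$ decay exponentially.
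\end{theorem}

Proof: Let $\bar\mu=\max_i\mu_i$, which is continuous and nondecreasing.
The closed loop is linear between switches. If $\bar\mu$ is bounded on
the maximal interval of existence, then there are finitely many switches
and this interval is $[0,\infty)$. We shall prove that $\bar\mu$ is
bounded. The constants $c_1,c_2,c_3$ below may depend on the plant,
$\cK^\star$, $w$ and the initial data, but not on $t$ or $k$.

Choose $\Lambda$ such that $\bA-\Lambda\bC$ is Hurwitz. Whatever
controllers are in use,
\begin{align}\label{inj}
    \dot{x}=(\bA-\Lambda\bC)x+\bB u+\Lambda(z-w).
\end{align}
The integral of $\|u\|^2+\|z\|^2$ over $[0,t]$ is at most $N\bar\mu(t)$.
Variation of constants and the Cauchy--Schwarz inequality therefore give
\begin{align}\label{xb}
    \|x(t)\|^2\leq c_1\left[1+\bar\mu(t)\right].
\end{align}

Assume that $\bar\mu$ is unbounded. For $k\geq2$ with $k!>\bar\mu(0)$,
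let $t_k$ be the first time at which $\bar\mu=k!$. Consider such a $k$
with $(\cK_1^k,\ldots,\cK_N^k)=\cK^\star$. Let
$\tau_i\in[t_k,t_{k+1}]$ be the first time at which $\mu_i=k!$, and put
$\tau_i=t_{k+1}$ if this has not happened by $t_{k+1}$. No $\mu_i$
reaches $(k+1)!$ before $t_{k+1}$. Hence station $i$ uses
$\cK_i^\star$ throughout $[\tau_i,t_{k+1})$, starting from the zero
state. Before $\tau_i$ it uses other controllers, but with $\chi_i$ the
indicator function of $[t_k,\tau_i)$ we have
\begin{align}\label{lag}
    \|\chi_iz_i\|_2^2+\|\chi_iu_i\|_2^2\leq\mu_i(\tau_i)\leq k!.
\end{align}

Let $F_i,G_i,H_i,J_i$ be the coefficients of $\cK_i^\star$. Define a
state $\eta_i$ for this controller by $\eta_i=0$ on $[t_k,\tau_i)$ and
$\eta_i=\xi_i$ on $[\tau_i,t_{k+1})$. It has no jump at $\tau_i$, and it
obeys the periodic resets of $\cK_i^\star$, if any. On the whole of
$[t_k,t_{k+1})$,
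\[
    \dot{\eta}_i=F_i\eta_i+G_i(z_i-\chi_iz_i),\qquad
    u_i=H_i\eta_i+J_i(z_i-\chi_iz_i)+\chi_iu_i.
\]
Thus $(x,\eta)$ is the response of the closed loop formed with
$\cK^\star$ to the initial state $(x(t_k),0)$ and the inputs $w_i$,
$\chi_iz_i$ and $\chi_iu_i$. This loop is exponentially stable with
bounded coefficients. By variation of constants, Young's convolution
inequality and (\ref{lag}),
\begin{align}\label{gain}
    \int_{t_k}^{t_{k+1}}\left(\|z\|^2+\|u\|^2+\|\eta\|^2\right)dt
    \leq c_2\left[\|x(t_k)\|^2+\|w\|_2^2+Nk!\right].
\end{align}
The increase of $\mu_i$ over $[\tau_i,t_{k+1}]$ is at most the left hand
side of (\ref{gain}). Together with (\ref{xb}) and
$\mu_i(\tau_i)\leq k!$, this yields
\[
    (k+1)!=\bar\mu(t_{k+1})
    \leq k!+c_2\left[c_1(1+k!)+\|w\|_2^2+Nk!\right]\leq c_3\,k!.
\]
So $k+1\leq c_3$ for infinitely many $k$, a contradiction.

Consequently $\bar\mu$ is bounded, and $u,z,\xi\in L_2$. By (\ref{inj}),
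$x$ belongs to $L_2$ and tends to zero. If $w=0$ and the controllers are
LTI, then after the last switch $(x,\xi)$ is a square integrable
trajectory of an autonomous LTI system. It lies in the stable subspace,
and so it decays exponentially, as does $u$. \pfbox

\begin{remark}{\em
The stations switch at different times, and may stop at different places
in their lists. The proof uses only that a station which lags behind has
by definition seen little energy, as expressed in (\ref{lag}). As in
\cite{mar}, it is the trajectory that converges. The final closed-loop
matrix is not claimed to be Hurwitz. \pfbox}
\end{remark}

We now construct lists that serve all plants. For each pair of input and
output dimensions, fix an enumeration $\cK(1),\cK(2),\ldots$ of the LTI
controllers of all orders with rational entries. A {\it table} is a pair
$(q,f)$, where $q$ is a positive integer and $f$ maps
$\{0,\ldots,2^q-1\}$ to the positive integers. There are countably many
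tables. Fix a sequence $(q_k,f_k)$ in which each of them occurs
infinitely often. A station with label $\sigma_i\in[0,1)$ takes the
enumeration for its own dimensions and sets
\begin{align}\label{list}
    \cK_i^k=\cK\left(f_k\left(\lfloor2^{q_k}\sigma_i\rfloor\right)\right).
\end{align}
Labels are never transmitted. If the stations draw them independently
from the uniform distribution, then they are distinct with probability
one.

\begin{cor}\label{co1}
Let the labels be distinct, and let $(\ref{plant})$ be any plant without
unstable fixed modes. Then all the conclusions of {\rm Theorem}
$\ref{th2}$ hold for the lists $(\ref{list})$.
\end{cor}

Proof: The pair $(\bC,\bA)$ is detectable, and a stabilizing LTI tuple
exists by \cite{wd}. Hurwitz matrices form an open set, so the tuple can
be taken rational, say $(\cK(j_1),\ldots,\cK(j_N))$. For large $q$ the
integers $\lfloor2^q\sigma_i\rfloor$ are distinct. Some table $(q,f)$
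therefore satisfies $f(\lfloor2^q\sigma_i\rfloor)=j_i$ for all $i$, and
it occurs infinitely often. Theorem \ref{th2} applies. \pfbox

\vspace{2mm}

In other words, whenever a designer who knows the plant can stabilize it
by local LTI controllers, the stations can drive its state to zero on
their own, knowing only the dimensions of their own signals.

\section{Output and State Consensus}

The results of the previous section are now applied to the MAS. We first
allow heterogeneous agents with unknown dynamics and distinct labels. We
then consider identical agents with known dynamics and no labels, which
is the usual setting for scale-free design.

\begin{theorem}\label{th3}
Let every agent use the protocol $(\ref{mu})$, $(\ref{rule})$,
$(\ref{list})$, with distinct labels. For every {\rm MAS} satisfying
{\rm Assumption (a)} and all initial states, switching stops in finite
time, and $x_i-\Pi_ix_r$ $(i\neq r)$, $\xi_i$ and $u_i$ tend to zero
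exponentially. In particular output consensus $(\ref{oc})$ is achieved,
and state consensus is achieved if the agents are identical.
\end{theorem}

Proof: The error system (\ref{err}) has the form (\ref{plant}) with
$w=0$. It has no unstable fixed mode by Theorem \ref{th1}, and so
Corollary \ref{co1} applies to it. Finally $y_i-y_r=C_ie_i$, and for
identical agents we may take $\Pi_i=I$, so that $e_i=x_i-x_r$. \pfbox

\begin{remark}\label{reg}{\em
Suppose that (\ref{imp}) fails for a stabilizable agent $i$, but that
the regulator equations $A_i\Pi+B_i\Gamma=\Pi A_r$, $C_i\Pi=C_r$ have a
solution. If the agent knows $A_r$ and $\Gamma$, it can append the
standard precompensator
\[
    \dot{\zeta}=A_r\zeta+v_1,\qquad u_i=\Gamma\zeta+v_2,
\]
and apply the protocol to the input $(v_1,v_2)$. The augmented agent is
stabilizable, and satisfies (\ref{imp}) with $\Pi_i=[\,\Pi'\ \ I\,]'$.
Both properties pass to the quotient by its unobservable subspace, which
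is observable and has the same output. Theorem \ref{th3}, applied to
this quotient, again gives output consensus. \pfbox}
\end{remark}

The protocol in Theorem \ref{th3} uses labels, and the order of its
final controller is not bounded in advance. Both features can be removed
for identical agents $(A,B,C)$ with a known model. We use a generalized
sampler and hold, a classical means of enlarging the gain margin
\cite{fg,kab}. Let $(\hat A,\hat B,\hat C)$ be a minimal realization of
$C(sI-A)^{-1}B$. For $g>0$ and $0<2\delta<h$, define the positive
definite matrices
\[
    W_o=\int_0^{\delta}e^{\hat A'\vartheta}\hat C'\hat Ce^{\hat A\vartheta}d\vartheta,
    \qquad
    W_c=\int_{\delta}^{2\delta}e^{-\hat A\vartheta}\hat B\hat B'e^{-\hat A'\vartheta}d\vartheta.
\]
Let $\vartheta\in[0,h)$ be the value of the local timer $\theta_i$
modulo $h$. The controller $\cK[g,h,\delta]$ resets $\xi_i$ to zero at
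$\vartheta=0$, and follows
\begin{align}\label{burst}
    \begin{array}{lll}
    \dot\xi_i=e^{\hat A'\vartheta}\hat C'z_i, & u_i=0,
      & 0\leq\vartheta<\delta,\\[1mm]
    \dot\xi_i=0, & u_i=-g\hat B'e^{-\hat A'\vartheta}W_c^{-1}W_o^{-1}\xi_i,\quad
      & \delta\leq\vartheta<2\delta,\\[1mm]
    \dot\xi_i=0, & u_i=0, & 2\delta\leq\vartheta<h.
    \end{array}
\end{align}
We call the interval $0\leq\vartheta<2\delta$ a {\it burst}. All agents
are given one and the same list, in which every $\cK[g,h,\delta]$ with
rational parameters occurs infinitely often.

\begin{theorem}\label{th4}
For identical agents $(A,B,C)$ with state dimension $n$, the following
statements are equivalent:
\begin{enumerate}
\item[\rm(i)] $(A,B,C)$ is stabilizable and detectable;
\item[\rm(ii)] There is a protocol, the same for all agents, that
achieves state consensus for every $N$, every connected digraph, and all
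initial states of the agents and controllers.
\end{enumerate}
Under {\rm(i)}, the protocol $(\ref{mu})$, $(\ref{rule})$,
$(\ref{burst})$ has property {\rm(ii)}. Its state
$(\xi_i,\mu_i,\theta_i)$ has dimension at most $n+2$.
\end{theorem}

Proof: The argument for (ii) $\Rightarrow$ (i) is standard; cf.\
\cite{mz}. If $s$ is unstable, $v\neq0$, $v^*A=sv^*$ and $v^*B=0$, then
$|v^*(x_1-x_2)|$ is nondecreasing for all inputs, which contradicts
(ii). If $(C,A)$ is not detectable, then there is a real $v$ such that
$Ce^{At}v\equiv0$ and $e^{At}v$ does not tend to zero. Adding $v$ to
$x_1(0)$ changes no measurement, and hence no input. It adds $e^{At}v$
to $x_1-x_2$, so consensus fails for one of the two initial states.

For (i) $\Rightarrow$ (ii), note that if the transfer matrix is zero,
then $A$ is Hurwitz by (i) and $u_i=0$ suffices. Otherwise we pass to
the minimal realization. By stabilizability, $x_i(0)$ is the sum of a
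reachable state and a vector $x_i^-$ in the stable subspace of $A$.
Hence
\[
    y_i=\hat C\hat x_i+Ce^{At}x_i^-,\qquad
    \dot{\hat x}_i=\hat A\hat x_i+\hat Bu_i
\]
for a suitable $\hat x_i(0)$. The differences $\hat x_i-\hat x_r$, with
$r$ a root, are thus the state of a plant (\ref{plant}) whose
measurement errors $w_i=\sum_jl_{ij}Ce^{At}x_j^-$ belong to $L_2$. This
plant is detectable by Theorem \ref{th1}. We claim that, for the given
graph and offsets, there are rational $g,h,\delta$ such that $N$ copies
of $\cK[g,h,\delta]$ form a stabilizing tuple for it.

First choose a rational $g>0$ with $gl_{ii}<1$ for all $i$. For an
ordered partition $(Q_1,\ldots,Q_\ell)$ of the nodes, put
\begin{align}\label{phi}
    \Phi=(I-gE_\ell\cL)\cdots(I-gE_1\cL),
\end{align}
where $E_j$ is the diagonal indicator matrix of $Q_j$. Each factor is
stochastic with positive diagonal. So is $\Phi$, and $\Phi$ has a
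positive entry wherever one of the factors does. Its graph therefore
contains the given connected digraph. A stochastic matrix with positive
diagonal and connected graph has $1$ as a simple eigenvalue, and all its
other eigenvalues lie in the open unit disk \cite{rb}. There are
finitely many ordered partitions, so these other eigenvalues are bounded
in modulus by a common $\rho<1$.

Next choose a rational $h>0$ with $\rho e^{h\|\hat A\|}<1$. Group
together the agents whose offsets are congruent modulo $h$. Members of a
group start their bursts together, and different groups start at
different times. Finally choose a rational $\delta\in(0,h/2)$ so small
that the bursts of different groups are disjoint.

Consider the closed loop with $w=0$, and a burst of group $Q_j$ that
starts at time $t_0$. No agent applies an input on $[t_0,t_0+\delta)$.
Thus, for $i\in Q_j$ and $0\leq\vartheta<\delta$,
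\[
    z_i(t_0+\vartheta)=\hat Ce^{\hat A\vartheta}b_i,\qquad
    b_i=\sum_{k=1}^Nl_{ik}\hat x_k(t_0),
\]
which gives $\xi_i(t_0+\delta)=W_ob_i$. By the definition of $W_c$,
\[
    \hat x_i(t_0+2\delta)=e^{2\delta\hat A}\left[\hat x_i(t_0)-gb_i\right].
\]
The other agents move freely during the burst, and all agents move
freely between bursts. Over one period beginning with a burst, $\hat x$
is therefore multiplied by $\Phi\otimes e^{h\hat A}$, where the groups
in (\ref{phi}) are taken in their order of action. The induced map on
the differences has spectral radius at most $\rho e^{h\|\hat A\|}<1$.
Each $\xi_i$ is reset before it is used, so the controller states
contribute only zero eigenvalues to the monodromy matrix. The periodic
closed loop is exponentially stable, which proves the claim.

Theorem \ref{th2} now gives $u,z\in L_2$. Since $z=(\cL\otimes I_p)y$
and the kernel of $\cL$ is spanned by ${\bf 1}$, every $y_i-y_j$ is in
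$L_2$. Thus $x_i-x_j$ is the state of the detectable system $(A,B,C)$
with input $u_i-u_j$ and output $y_i-y_j$ in $L_2$. Output injection as
in (\ref{inj}) shows that it tends to zero. \pfbox

\begin{remark}{\em
The timers in Theorem \ref{th4} run at the same rate, but they are never
synchronized. Connectivity cannot be dropped unless $A$ is Hurwitz.
Indeed a digraph that is not connected has two disjoint nonempty sets of
nodes with no outgoing edges. Adding $v$ to all initial states in the
first set changes no measurement in either set, and adds $e^{At}v$ to
the differences between them. \pfbox}
\end{remark}

\section{An Illustrative Example}

Consider three identical agents with
\[
    A=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
    B=\begin{bmatrix}0\\1\end{bmatrix},\qquad
    C=\begin{bmatrix}-3&1\end{bmatrix},\qquad
    P(s)=\frac{s-3}{s^2-1},
\]
on the directed ring $a_{12}=a_{23}=a_{31}=1$. The zero at $s=3$ places
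these agents outside the scope of the non-collaborative protocols in
\cite{lss,lwhd,ssn}. For every internally stabilizing controller $K(s)$,
the local loop $T=PK/(1+PK)$ satisfies $T(1)=1$ and $T(3)=0$. It is
never positive real, because a nonzero positive real function has no
zero in the open right half plane. Lemma \ref{le2} asks for much less.
At the unstable pole the gain $K=1$ will do, since
$T(s)=(s-3)/(s^2+s-4)$ satisfies $T(1)=1$, although this loop is not
even stable.

A stabilizing tuple for Theorem \ref{th3} is
\[
    u_i=\frac{2(s+1)}{s+5}\,z_i\quad(i=1,2),\qquad u_3=0.
\]
With $r=3$ the error dynamics are block triangular, and both blocks have
characteristic polynomial $(s+1)^3$. If agent 3 used the same controller
as the others, the polynomial $s^2+(4-2\lambda)s+6\lambda-5$ would
appear for the Laplacian eigenvalues $\lambda=(3\pm j\sqrt3)/2$. It has
a root with real part about $0.73$. The labels are what allows the lists
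(\ref{list}) to contain the asymmetric tuple.

For Theorem \ref{th4} take $g=1/2$. If the three bursts coincide, the
eigenvalues of $\Phi$ other than $1$ are the roots of
$\lambda^2-\lambda/2+1/4$, and have modulus $1/2$. For every other
ordered partition they are the roots of $\lambda^2-\lambda/2+1/8$ or
$\lambda^2-5\lambda/8+1/8$, and have modulus $8^{-1/2}$. The spectral
radius of $e^{hA}$ is $e^h$, and $e^{1/2}/2<1$. Hence three copies of
$\cK[1/2,1/2,\delta]$ are stabilizing for any offsets, once $\delta$ is
small enough to separate the bursts that do not coincide.

\section{Conclusion}

Scale-free consensus without communication has been shown to require no
condition on the poles, the zeros, or the relative degree of identical
agents. Stabilizability and detectability are necessary and sufficient.
Heterogeneous agents are covered as well when they contain the dynamics
of a root agent and carry distinct labels. Two facts are responsible.
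The diagonal scaling and positivity argument of \cite{apgc} remains
valid at a single frequency, where it excludes fixed modes. Common
energy thresholds then allow isolated stations to carry out a joint
search, for any plant without unstable fixed modes. Protocols with
moderate transients, and protocols that tolerate persistent measurement
noise, remain to be found in this generality.

\end{document}
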